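# A direct proof of the Lenz–Beckus–Pogorzelski theorem on strictly ergodic Jacobi operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of a strictly ergodic Jacobi operator is the disjoint union of the set where the Lyapunov exponent vanishes and the set where the transfer matrices are not uniform. We derive this from two elementary inequalities for finite products of $2\times2$ matrices. The proof uses no invariant splitting, Green function estimate or generalized eigenfunction. We also give direct proofs of the results needed for the application to Cantor spectrum of measure zero.

## 1. Introduction

Let $T$ be a homeomorphism of a compact metric space $\Omega$. Assume it is *strictly ergodic*: every orbit is dense and there is exactly one invariant probability measure $\mu$. Let $p:\Omega\to\mathbb R\setminus\{0\}$ and $q:\Omega\to\mathbb R$ be continuous. Write $a_k=p(T^k\omega)$ and $b_k=q(T^k\omega)$, and define on $\ell^2(\mathbb Z)$
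$$(H_\omega u)_k=a_{k+1}u_{k+1}+b_ku_k+a_ku_{k-1}.$$
By self-adjointness, a real $E$ lies outside the spectrum of $H_\omega$ exactly when, for some $C$,
$$\|u\|\le C\|(H_\omega-E)u\|\quad\text{for all }u. \tag{1}$$
It suffices to test real, finitely supported $u$. So for fixed $C$ the set of $\omega$ satisfying (1) is closed and invariant, hence empty or all of $\Omega$. In particular, the spectrum $\Sigma$ does not depend on $\omega$.

For continuous $M:\Omega\to GL(2,\mathbb R)$ put $M_0=I$ and, for $n\geq1$,
$$M_n(\omega)=M(T^{n-1}\omega)\cdots M(\omega),\qquad M_{-n}(\omega)=M_n(T^{-n}\omega)^{-1}.$$
By subadditivity,
$$\Lambda(M):=\inf_{n\ge1}\frac1n\int\log\|M_n\|\,d\mu=\lim_{n\to\infty}\frac1n\int\log\|M_n\|\,d\mu .$$
Call $M$ *uniform* if $\frac1n\log\|M_n\|\to\Lambda(M)$ uniformly on $\Omega$. The transfer matrix and the Lyapunov exponent are
$$M^E(\omega)=\begin{pmatrix}(E-b_1)/a_2&-a_1/a_2\\1&0\end{pmatrix},\qquad \gamma(E)=\Lambda(M^E).$$
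Put $Z=\{E\in\mathbb R:\gamma(E)=0\}$. The main theorem of Beckus and Pogorzelski [BP, Theorem 5.1], which extends Lenz's result for Schrödinger operators [L1], is the following.

**Theorem 1.** $\ \Sigma=Z\sqcup\{E\in\mathbb R: M^E\text{ is not uniform}\}$.

Its application concerns coefficients with finitely many values. A subshift over a finite alphabet satisfies *Boshernitzan's condition* (B) if $\limsup_{N} N\eta(N)>0$ for some ergodic probability measure. Here $\eta(N)$ is the least measure of a nonempty cylinder of length $N$.

**Theorem 2.** *Suppose that $p$ and $q$ take finitely many values, and that $(|a_k|,b_k)_{k\in\mathbb Z}$ is periodic for no $\omega$. If every $M^E$ is uniform, then $\Sigma$ is a Cantor set of Lebesgue measure zero. For a minimal subshift satisfying (B), both unique ergodicity and the uniformity hypothesis hold automatically.*

The arXiv version of [BP] asks for aperiodicity of $(a_k,b_k)$, which is the same condition when $p>0$. In general the absolute value is necessary, because a diagonal unitary removes the signs of the $a_k$. For example, a Fibonacci sequence $a_k=\pm1$ with $b_k=0$ has spectrum $[-2,2]$.

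### Previous proofs

The proofs in [L1, BP] use Furman's structure theory of uniform cocycles [F], generalized eigenfunction expansions and the Combes–Thomas estimate.

The simplest later route I know, recalled for Schrödinger operators in [DL2], combines two theorems.

* Johnson's theorem [J] identifies the resolvent set with uniform hyperbolicity. Zhang [Zh] gives a streamlined proof; see also [DFLY]. Jacobi versions are due to Marx [Mx] and Alkorn–Zhang [AZ].
* Over a uniquely ergodic base, uniform hyperbolicity is equivalent to uniformity with positive exponent [F, L2].

That route constructs stable and unstable directions as limits and proves that they are invariant, continuous and transverse. It then relates them to the resolvent and to Birkhoff sums.

For Theorem 2, [BP] also cites Kotani theory, Remling's theorem [R], Boshernitzan's unique ergodicity theorem [B], and the uniformity theorem of Damanik and Lenz [DL1]. The proof of the last uses the avalanche principle [GS].

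### What is new

The contribution is the proof, which bypasses the theory of uniform hyperbolicity.

* Off the spectrum, we apply a first-order form of (1) to two finite solution segments glued together. This shows that $\log\|M_n^E\|$ tends to infinity and is additive up to a constant. Uniformity and positivity follow together.
* Conversely, a matrix identity converts growth at one pair of lengths $n,2n$ into (1).

Section 2 is the complete proof of Theorem 1. Its only ergodic input is the uniform convergence of Birkhoff averages of continuous functions under unique ergodicity.

Sections 3 and 4 are needed only for Theorem 2. They replace the four results cited above by direct arguments, based on Kingman's theorem and classical facts about bounded holomorphic functions.

Several ideas have precedents. Weighted shift operators were used to characterize hyperbolicity by Mather [Ma]. The link between domination and almost additivity is studied in [BKM]. Comparing the lengths $n$ and $2n$ is familiar from the avalanche principle. No result of those papers is used here.

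## 2. Proof of Theorem 1

Let $A:\Omega\to SL(2,\mathbb R)$ be continuous, and put
$$f_n=\log\|A_n\|,\qquad \lambda=\Lambda(A),\qquad K=\max\|A\|.$$
Recall that $P\in SL(2,\mathbb R)$ has singular values $\|P\|^{\pm1}$, so $\|P^{-1}\|=\|P\|\ge1$.

We start with a standard upper bound; see [F].

**Lemma 3.** *If $g_n\in C(\Omega)$ and $g_{n+m}\le g_n+g_m\circ T^n$ for all $n,m\ge1$, then for every $r\ge1$,*
$$\limsup_{n\to\infty}\frac1n\max g_n\le\frac1r\int g_r\,d\mu .$$

*Proof.* Cut $[0,n)$ at the integers congruent to $j$ modulo $r$. This gives blocks of length $r$ and at most two shorter pieces. Apply subadditivity and average over $j=0,\dots,r-1$:
$$g_n\le\frac1r\sum_{k=0}^{n-r}g_r\circ T^k+2\max_{1\le s\le r}\|g_s\|_\infty .$$
Divide by $n$ and use uniform convergence of Birkhoff averages. ∎

The sequence $f_n$ is subadditive and nonnegative. Hence
$$\lambda=0\ \Longrightarrow\ A\text{ is uniform}. \tag{2}$$

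Define $W=W_\omega$ on $\ell^2(\mathbb Z,\mathbb R^2)$ by $(WX)_{k+1}=A(T^k\omega)X_k$. It is invertible and $\|W^{\pm1}\|\le K$.

**Proposition 4.** *The following are equivalent.*

(a) *There is $C$ with $\|X\|\le C\|X-W_\omega X\|$ for all $\omega$ and $X$.*

(b) *$A$ is uniform and $\lambda>0$.*

(c) *For some $n\ge1$, $\ \min_\omega\|A_{2n}(\omega)\|\ge3\max_\omega\|A_n(\omega)\|$.*

*Proof.* **(a)⇒(b).** Fix $\omega$ and $n,m\ge1$, and put $P=A_n(\omega)$ and $Q=A_m(T^n\omega)$. Given $x,y\in\mathbb R^2$, let
$$X_k=\begin{cases}A_k(\omega)P^{-1}x,&0\le k\le n,\\ A_k(\omega)P^{-1}y,&n<k\le n+m,\\ 0,&\text{otherwise.}\end{cases}$$
Then $X-WX$ vanishes except at $k=0,\ n+1,\ n+m+1$. Its entries there are $P^{-1}x$, $\ A(T^n\omega)(y-x)$ and $-A(T^{n+m}\omega)Qy$. With $L=CK$, (a) gives
$$|x|\le\|X\|\le L\big(|P^{-1}x|+|x-y|+|Qy|\big). \tag{3}$$
We use (3) twice.

First take $y=0$ and $x=Pe_i$, where $e_1,e_2$ is the standard basis. This gives $\sum_{k=0}^n|A_k(\omega)e_i|^2\le4L^2\|P\|^2$. Adding over $i$ and using $\|A_k\|\ge1$, we get
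$$\|A_n(\omega)\|^2\ge \frac n{8L^2}. \tag{4}$$

Next put $\rho=\|QP\|/(\|Q\|\|P\|)\le1$. Take a unit vector $x$ with $|P^{-1}x|=1/\|P\|$. Let $y$ be its orthogonal projection onto a most contracted singular direction of $Q$. Then $|Qy|\le1/\|Q\|$. The vector $x-y$ lies in the other singular direction, so
$$\|Q\|\,|x-y|=|Q(x-y)|\le|Qx|\le\|QP\|\,|P^{-1}x|=\rho\|Q\| .$$
Also $\|Q\|\le\|QP\|\|P\|$ and $\|P\|\le\|Q\|\|QP\|$, which say that $\|P\|^{-2}\le\rho$ and $\|Q\|^{-2}\le\rho$. Thus (3) gives
$$1\le L\big(\|P\|^{-1}+\rho+\|Q\|^{-1}\big)\le3L\sqrt\rho .$$
With $c=\log(9L^2)$, this reads
$$f_{n+m}\ge f_n+f_m\circ T^n-c .$$

So Lemma 3 applies to $c-f_n$ as well as to $f_n$. For every $r$ we obtain
$$\frac1r\Big(\int f_r\,d\mu-c\Big)\le\liminf_{n\to\infty}\frac{\min f_n}n\le\limsup_{n\to\infty}\frac{\max f_n}n\le\lambda . \tag{5}$$
The left side tends to $\lambda$ as $r\to\infty$, and by (4) it is positive for large $r$. This proves (b).

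**(b)⇒(c).** The logarithms of the two sides of (c) are $2n\lambda+o(n)$ and $n\lambda+o(n)$.

**(c)⇒(a).** Let $J$ be rotation by $\pi/2$, let $v$ be a unit vector, and let $P,Q\in SL(2,\mathbb R)$. Since $I=vv^{\mathsf T}+(Jv)(Jv)^{\mathsf T}$ and $P^{\mathsf T}J=JP^{-1}$,
$$QP=(Qv)(P^{\mathsf T}v)^{\mathsf T}+(QJv)(JP^{-1}v)^{\mathsf T}.$$
Therefore
$$\|QP\|\le\|P\|\,|Qv|+\|Q\|\,|P^{-1}v| . \tag{6}$$
Take $P=A_n(T^{-n}\omega)$ and $Q=A_n(\omega)$. Then (c) and (6) give
$$3|v|\le|A_n(\omega)v|+|A_{-n}(\omega)v|\quad\text{for all }\omega\in\Omega,\ v\in\mathbb R^2.$$
Apply this to $v=X_k$ at the point $T^k\omega$, and take $\ell^2$ norms in $k$:
$$3\|X\|\le\|W^nX\|+\|W^{-n}X\|\le2\|X\|+2nK^n\|X-WX\| .$$
The last step telescopes $W^{\pm n}X-X$. This is (a). ∎

*Proof of Theorem 1.* With $D(\omega)=\operatorname{diag}(1,a_1)$, put
$$A^E(\omega)=D(T\omega)M^E(\omega)D(\omega)^{-1}=\begin{pmatrix}(E-b_1)/a_2&-1/a_2\\a_2&0\end{pmatrix}\in SL(2,\mathbb R).$$
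Since $D^{\pm1}$ are bounded, $\log\|A_n^E\|-\log\|M_n^E\|$ is uniformly bounded. Thus $\Lambda(A^E)=\gamma(E)$, and $A^E$ is uniform exactly when $M^E$ is.

We check that (a) for $A^E$ is equivalent to (1). Given a real $u\in\ell^2$, put $U_k=(u_{k+1},a_{k+1}u_k)^{\mathsf T}$. Then
$$(U-WU)_k=\big(a_{k+1}^{-1}((H_\omega-E)u)_k,\ 0\big)^{\mathsf T}.$$
Since $p^{\pm1}$ are bounded, (1) is equivalent to (a) restricted to sequences of the form $U$. For a general $X$, let $u_{k+1}$ be the first component of $X_k$. Then $X-U$ has first component zero and the same second component as $X-WX$. Hence
$$\|X-U\|\le\|X-WX\|,\qquad \|U-WU\|\le(2+K)\|X-WX\|.$$
So the restricted inequality implies (a).

By Proposition 4, $E\notin\Sigma$ if and only if $M^E$ is uniform and $\gamma(E)>0$. Since $\gamma\geq0$, taking complements gives the stated union. It is disjoint by (2). ∎

**Corollary 5** ([BP, Corollary 5.2]). *$\Sigma=Z$ if and only if every $M^E$ is uniform. In that case $\gamma$ is continuous.*

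*Proof.* The equivalence follows from Theorem 1. The function $\gamma\ge0$ is an infimum of continuous functions, so it is continuous at its zeros. Near an energy outside $\Sigma$, (a) holds with a common constant, because $W$ is norm continuous in $E$, uniformly in $\omega$. There (5) gives $0\le\frac1r\int f_r\,d\mu-\gamma\le c/r$ with a common $c$. So $\gamma$ is locally a uniform limit of continuous functions. ∎

## 3. Boshernitzan's condition

Damanik and Lenz first prove uniform convergence along a subsequence and then apply the avalanche principle. We keep their first step, with a shorter argument. Criterion (c) replaces the second.

**Proposition 6** ([B, DL1]). *A minimal subshift satisfying (B) is uniquely ergodic, and every locally constant $A:\Omega\to SL(2,\mathbb R)$ over it is uniform.*

*Proof.* Let $\mu$ be the ergodic measure in (B), and define $\lambda$ using $\mu$. Let $N\to\infty$ along a sequence with $N\eta(N)\ge\beta>0$, and put $n=2\lfloor N/4\rfloor$. We claim that $f_n/n\to\lambda$ uniformly along these $n$.

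We have $|f_n\circ T-f_n|\le d:=1+2\log K$. Fix $0<\varepsilon<1/2$ and put
$$r=\lfloor\varepsilon n/d\rfloor,\qquad V=\{|f_n-n\lambda|>2\varepsilon n\},\qquad V_j=\bigcup_{i=0}^jT^{-i}V .$$
On $V_r$ we have $|f_n-n\lambda|>\varepsilon n$. Kingman's subadditive ergodic theorem gives $f_n/n\to\lambda$ almost everywhere, so $\mu(V_r)\to0$.

For large $N$, the sets $V_0,\dots,V_r$ are determined by the same $N$ consecutive coordinates, because $n+r\le3N/4$. Suppose $V\ne\emptyset$. There are two cases.

* If $V_{j+1}=V_j$ for some $j<r$, then $T^{-1}V_j\subset V_j$. Since $\mu(V_j)>0$, ergodicity gives $\mu(V_r)=1$.
* Otherwise each step adds a cylinder of length $N$. Then $\mu(V_r)\ge(r+1)\eta(N)\ge\varepsilon\beta/(3d)$.

Both are impossible for large $N$. Thus $V$ is eventually empty, which proves the claim.

Apply the claim to $A=\operatorname{diag}(e^g,e^{-g})$ with $g\ge0$ locally constant. Here $f_n$ is the Birkhoff sum of $g$. Integrating against any invariant probability measure $\nu$ gives $\int g\,d\nu=\int g\,d\mu$. Hence $\nu=\mu$.

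Now let $A$ be any locally constant cocycle. If $\lambda=0$, use (2). If $\lambda>0$, the claim gives $\min f_n=n\lambda+o(n)$ along our sequence, while Lemma 3 gives $\max f_{n/2}\le n\lambda/2+o(n)$. So (c) holds and $A$ is uniform. ∎

## 4. Measure zero

The next statement is the Jacobi form of a theorem of Kotani [K2]. Step 1 of the proof is the elementary half of Kotani's argument [K1, S]. Step 2 uses the invariance of hyperbolic distance, as in the work of Breimesser–Pearson and Remling (see [R]). A weak-* limit takes the place of their value distribution theory.

We use these classical facts about bounded holomorphic functions on the upper half-plane $\mathbb C_+$ [G, Chapters I–II].

* Such a function has boundary values almost everywhere and is their Poisson integral. Consequently, if a uniformly bounded sequence converges pointwise on $\mathbb C_+$, its boundary values converge weak-* in $L^\infty(\mathbb R)$ to those of the limit.
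* If the boundary values vanish on a set of positive measure, the function is zero.

Let $\kappa(s)=(s-i)/(s+i)$. Composing with $\kappa$ shows that a holomorphic map $\mathbb C_+\to\mathbb C_+$ has finite boundary values almost everywhere.

**Proposition 7.** *If $p,q$ take finitely many values and $(|a_k|,b_k)_{k\in\mathbb Z}$ is never periodic, then $Z$ has Lebesgue measure zero.*

*Proof.* The set $Z$ is Borel, and it is bounded because $Z\subset\Sigma$. Suppose it has positive measure.

Let $H^{(k)}_\omega$ be the restriction of $H_\omega$ to the sites $k+1,k+2,\dots$. For $z\in\mathbb C_+$ put
$$m_k(z)=\langle\delta_{k+1},(H^{(k)}_\omega-z)^{-1}\delta_{k+1}\rangle\in\mathbb C_+ .$$
This is holomorphic in $z$ and continuous in $(z,\omega)$. It satisfies $m_k=m_0\circ T^k$ and $|m_k|\le1/\operatorname{Im}z$. The Schur complement formula and the Neumann series give
$$-1/m_{k-1}=z-b_k+a_{k+1}^2m_k, \tag{7}$$
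$$-m_k=z^{-1}+b_{k+1}z^{-2}+(b_{k+1}^2+a_{k+2}^2)z^{-3}+O(|z|^{-4})\quad(z\to\infty), \tag{8}$$
with an error uniform in $k$.

**Step 1: for some $\omega$, $m_0(E+i0)\in\mathbb C_+$ for almost every $E\in Z$.**

Let $z=E+i\varepsilon$, and define $A^z$ and $\gamma(z)$ by the same formulas as for real energies. For $\zeta\in\mathbb C$, the function $E\mapsto\log|(z-\zeta)/(E-\zeta)|$ has constant sign. Its integral is $\pi(|\varepsilon-\operatorname{Im}\zeta|-|\operatorname{Im}\zeta|)\le\pi\varepsilon$. Factoring a nonzero polynomial $R$ of degree at most $n$ therefore gives
$$\int_{\mathbb R}\log^+|R(z)/R(E)|\,dE\le\pi n\varepsilon .$$
The four entries of $A_n^z$ have degree at most $n$. Summing over those that are not identically zero,
$$\log\|A_n^z\|\le\log2+\log\|A_n^E\|+\sum_R\log^+|R(z)/R(E)| .$$
Integrate over $Z\times\Omega$, divide by $n$ and let $n\to\infty$. Bounded convergence gives
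$$\int_Z\gamma(E+i\varepsilon)\,dE\le4\pi\varepsilon . \tag{9}$$

By (7), $A^z(-m_0,1)^{\mathsf T}=-a_2m_0\,(-m_1,1)^{\mathsf T}$. Iterating and using $\|(A^z_n)^{-1}\|=\|A^z_n\|$, we get
$$1\le(1+\varepsilon^{-1})\,\|A_n^z\|\prod_{k=0}^{n-1}|a_{k+2}m_k| .$$
Hence $-\int\log|a_2m_0|\,d\mu\le\gamma(z)$. The imaginary part of (7) gives
$$1+\frac{\varepsilon}{a_2^2\operatorname{Im}m_1}=\frac{\operatorname{Im}m_0}{\operatorname{Im}m_1}\,|a_2m_0|^{-2}.$$
Take logarithms and integrate. Invariance of $\mu$ and (9) yield
$$\int_Z\int_\Omega\frac1\varepsilon\log\Big(1+\frac{\varepsilon}{a_1^2\operatorname{Im}m_0(E+i\varepsilon)}\Big)\,d\mu\,dE\le8\pi .$$
As $\varepsilon\to0$, the integrand tends to infinity wherever $\operatorname{Im}m_0(E+i\varepsilon)\to0$. By Fatou's lemma this happens only on a null subset of $Z\times\Omega$. Fubini's theorem completes Step 1. Fix such an $\omega$.

**Step 2: contradiction with aperiodicity.**

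Put $\tau_k=(b_k,a_{k+1}^2)$. The sequence $(\tau_k)_{k\ge1}$ is not eventually periodic. Otherwise a limit point of $T^n\omega$, $n\to+\infty$, would violate the hypothesis. So for each $j\geq1$ there are $n_j,n_j'>j$ with
$$\tau_{n_j-i}=\tau_{n_j'-i}\quad(0\le i<j),\qquad \tau_{n_j+1}\ne\tau_{n_j'+1}. \tag{10}$$
Indeed, if not, each of the finitely many blocks of length $j$ would determine its successor, forcing eventual periodicity.

Pass to a subsequence on which $\tau_{n_j+1}$ and $\tau_{n_j'+1}$ are constant. By Montel's theorem we may also assume that
$$G_j=\kappa(m_{n_j})-\kappa(m_{n_j'})$$
converges on $\mathbb C_+$ to a bounded holomorphic function $G$. By (8) and (10), for a fixed large $t$ the difference $m_{n_j}(it)-m_{n_j'}(it)$ is bounded away from zero. Both terms are bounded, so $G\not\equiv0$.

We now show that $G=0$ almost everywhere on $Z$, which is a contradiction. For $\operatorname{Im}z\ge0$, the map
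$$\phi_k(s)=(z-b_k-1/s)/a_{k+1}^2$$
sends $\mathbb C_+$ into itself and depends only on $z$ and $\tau_k$. Fix $w\in\mathbb C_+$ and put
$$\ell_n(z)=\phi_n\circ\dots\circ\phi_1(w),\qquad F_j=\kappa(\ell_{n_j})-\kappa(\ell_{n_j'}).$$

Choose $B\ge1$ with $B^{-1}\le p^2\le B$. If $\operatorname{Im}z\ge2B^2$, each $\phi_k$ maps $\mathbb C_+$ into $\{\operatorname{Im}s\ge2B\}$. On that smaller half-plane it is a $\frac14$-contraction whose image has diameter at most $1$. So (10) gives $|\ell_{n_j}(z)-\ell_{n_j'}(z)|\le4^{1-j}$ for these $z$. By Vitali's theorem, $F_j\to0$ on all of $\mathbb C_+$.

Now let $z=E$ be real with $m_0(E):=m_0(E+i0)\in\mathbb C_+$. Then $\phi_n\circ\dots\circ\phi_1$ is a real Möbius map, so it preserves $\Delta(s,s')=|s-s'|/|s-\overline{s'}|$. It sends $w$ to $\ell_n(E)$. By (7), it sends $-\overline{m_0(E)}$ to $-\overline{m_n(E)}$. On $\mathbb C_+$ we have $\kappa(-\bar s)=\overline{\kappa(s)}$ and $|\kappa(s)-\kappa(s')|\le2\Delta(s,s')$. Therefore
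$$\big|\kappa(\ell_n(E))-\overline{\kappa(m_n(E))}\big|\le2\Delta\big(w,-\overline{m_0(E)}\big)\quad\text{for all }n\geq1.$$
Using this for $n_j$ and $n_j'$ gives
$$|F_j-\overline{G_j}|\le4\Delta(w,-\overline{m_0})\quad\text{a.e. on }Z .$$
A fixed pointwise bound is preserved under weak-* limits. Hence $|G|\le4\Delta(w,-\overline{m_0})$ almost everywhere on $Z$. The function $G$ does not depend on $w$. Letting $w$ range over a countable dense subset of $\mathbb C_+$ gives $G=0$ almost everywhere on $Z$. ∎

*Proof of Theorem 2.* If every $M^E$ is uniform, then $\Sigma=Z$ by Theorem 1. By Proposition 7, this nonempty compact set has measure zero.

It has no isolated points, by the following standard argument. Suppose $E$ were isolated, and let $\Pi_\omega$ be the spectral projection of $H_\omega$ onto $\{E\}$. Its rank is $1$ or $2$, since the eigenvalue equation has order two. The indicator of $\{E\}$ is a uniform limit of polynomials on $\Sigma$, so $h(\omega)=\langle\delta_0,\Pi_\omega\delta_0\rangle\geq0$ is continuous. Now
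$$\sum_{k\in\mathbb Z}h(T^k\omega)=\operatorname{tr}\Pi_\omega\in\{1,2\}.$$
By invariance, the integral of the left side is $0$ or $\infty$, a contradiction. So $\Sigma$ is a Cantor set.

Finally, continuous functions with finitely many values on a subshift are locally constant. Thus Proposition 6 applies to every $A^E$ and gives the last assertion. ∎
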